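\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}

\begin{document}
\begin{center}
{\large\bf Completeness in $L^2$ and sharp growth bounds\\
for the linearized Davey--Stewartson I equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Products of solutions of the hyperbolic Dirac system are shown to be complete
in $L^2$ for all square integrable potentials. The resulting Fourier method
shows that the linearized Davey--Stewartson I flow on a background of mass $M$
has norm at most $Ce^{M/2}$ at all times. This bound is sharp up to the
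absolute constant $C$.
\end{abstract}

\section{Introduction}

The Davey--Stewartson equations describe a packet of surface waves coupled to
a mean flow \cite{DS}. The version DS~I is integrable by means of a hyperbolic
Dirac system \cite{FA,FS}. To study its perturbations one has to solve the
linearized equation and to know how large the solutions can become.

Kaup \cite{Kaup} introduced expansions in squared eigenfunctions for such
problems in one space dimension. Kiselev \cite{K1} carried the method over to
DS~I. His expansion theorem requires three continuous integrable derivatives
of the potentials and four of the expanded function, and it contains no norm
estimate. Nonzero boundary values of the mean flow were added in \cite{K2}.

For the nonlinear equation, Fokas and Sung \cite{FSu} treated the Cauchy
problem in the Schwartz class. Nizhnik \cite{N1,N2} developed the scattering
theory of the Dirac system with $L^2$ potentials and applied it to DS~I.
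Chihara \cite{Ch} treated small data without using integrability. For
defocusing DS~II, where the Dirac system is elliptic, Nachman, Regev and
Tataru \cite{NRT} proved that the scattering map is a diffeomorphism of $L^2$.

In this work we first prove Kiselev's expansion for arbitrary complex $L^2$
potentials and arbitrary $L^2$ functions, with two-sided bounds (Theorem~1).
This solves the linearized equation in $L^2$ (Theorem~2). The main result,
Theorem~3, determines how much a perturbation can be amplified. Over all
backgrounds of mass $M$, the largest amplification lies between $e^{M/2}$ and
$Ce^{M/2}$. For an individual background it is controlled by the two largest
singular values of the scattering data and by their effective rank. The sharp
order of the Lipschitz constant of the nonlinear flow follows. To our
knowledge these bounds are new. The main tool is an estimate for the basic
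functions whose constant depends on the effective rank and not on the mass
(Lemma~3).

\section{The Dirac system and the expansion in basic functions}

We write $\|\cdot\|$ for $L^2$ norms and operator norms, $\|\cdot\|_2$ for the
Hilbert--Schmidt norm, and $\phi\otimes\gamma$ for the operator
$\langle\cdot,\gamma\rangle\phi$. Put $H_1=L^2(dy)$, $H_2=L^2(dx)$ and
$H=H_1\oplus H_2$. Hilbert--Schmidt operators between $H_1$ and $H_2$ are
identified with their kernels in $L^2(\R^2)$. The letter $C$ denotes absolute
constants.

Consider the system
\begin{equation}\label{dirac}
u_x=qv,\qquad v_y=ru,\qquad q,r\in L^2(\R^2).
\end{equation}
In the notation of \cite{K1}, $(x,y)=(\xi,\eta)$ and
$(q,r)=-\frac12(q_1,q_2)$. We work in the Banach space of pairs with $u$
continuous in $x\in[-\infty,\infty]$, $v$ continuous in
$y\in[-\infty,\infty]$, $u^\sharp=\sup_x|u|\in H_1$ and
$v^\sharp=\sup_y|v|\in H_2$. Put $u_\pm=u|_{x=\pm\infty}$,
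$v_\pm=v|_{y=\pm\infty}$ and $\rho_q(y)=\|q(\cdot,y)\|$.

We recall the Goursat problem with data $\psi=(u_-,v_-)\in H$
(see \cite{N1,N2}). Elimination of $v$ gives
$u=u_-+\int_{-\infty}^xqv_-+\mathcal Ku$, where
$\mathcal Ku=\int_{-\infty}^xq\int_{-\infty}^yru$. The Cauchy--Schwarz
inequality and iteration give
\begin{equation}\label{volt}
(\mathcal K^nu)^\sharp(y)\le\frac{(\|q\|\|r\|)^{n-1}}{(n-1)!}\,
\rho_q(y)\int_{-\infty}^y\rho_r\,u^\sharp .
\end{equation}
So there is a unique solution $(u_\psi,v_\psi)$. It is \emph{entire} in
$(q,r)$, by which we mean holomorphic and bounded on bounded sets. Entire
maps are Lipschitz on bounded sets. The operator
\[
T=\begin{pmatrix}a&b\\c&d\end{pmatrix}:(u_-,v_-)\mapsto(u_+,v_+)
\]
has an entire inverse, since the problem can be solved from the opposite
corner. By \eqref{volt}, $a-1$ obeys a Volterra bound of the same form as
$\mathcal K$. Hence $a^{-1}$ exists and is entire, and so is $d^{-1}$. The
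scattering data are
\[
S_1=a^{-1}b,\qquad S_2=d^{-1}c .
\]

Let $(\tilde u_\chi,\tilde v_\chi)$ be the solution with data $\chi$ of the
adjoint system $\tilde u_x=-\bar r\tilde v$, $\tilde v_y=-\bar q\tilde u$.
Then
\begin{equation}\label{cons}
\partial_x(u\ol{\tilde u})+\partial_y(v\ol{\tilde v})=0 ,
\end{equation}
so the operator $T$ of the adjoint system is $(T^*)^{-1}$. For an operator
$X=\sum\psi_j\otimes\chi_j$ of finite rank on $H$ define
\[
\cB_1X=\sum u_{\psi_j}\ol{\tilde v_{\chi_j}},\qquad
\cB_2X=\sum v_{\psi_j}\ol{\tilde u_{\chi_j}} .
\]

A dot will denote variation of $(q,r)$ in a direction $(h,k)$. Thus
\begin{equation}\label{lin}
\dot u_x=q\dot v+hv,\qquad \dot v_y=r\dot u+ku .
\end{equation}
Pairing \eqref{lin} with an adjoint solution shows that $Y=T^{-1}\dot T$
satisfies
\begin{equation}\label{Y}
\tr(YX)=\iint(h\,\cB_2X+k\,\cB_1X)\,dx\,dy .
\end{equation}
Since $u_+=a(u_-+S_1v_-)$, every solution of \eqref{lin} also satisfies
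\begin{equation}\label{test}
\dot u_+=a(\dot u_-+S_1\dot v_-+\dot S_1v_-)\qquad\text{if }u_+=0 .
\end{equation}

The direct transform is $\cF(h,k)=(\dot S_1,\dot S_2)$. From
$\dot S_1=a^{-1}(\dot b-\dot aS_1)$ and its analogue for $S_2$ we get
\begin{equation}\label{direct}
\dot S_1=\begin{pmatrix}1&S_1\end{pmatrix}Y\begin{pmatrix}-S_1\\1\end{pmatrix},
\qquad
\dot S_2=\begin{pmatrix}S_2&1\end{pmatrix}Y\begin{pmatrix}1\\-S_2\end{pmatrix}.
\end{equation}
The expansion with coefficients $(A_1,A_2)$ is
\begin{equation}\label{inverse}
\cE(A_1,A_2)=(\cB_1X,-\cB_2X),\qquad
X=\begin{pmatrix}0&A_1\\-A_2&0\end{pmatrix}.
\end{equation}
The columns in \eqref{direct} select the solutions with $u_+=0$ and with
$v_+=0$. When the data are plane waves, \eqref{direct} and \eqref{inverse}
are the transforms of \cite{K1}, up to normalization and numbering.

\begin{theorem}
For all complex $q,r\in L^2(\R^2)$, the maps $\cF$ and $\cE$ are bounded and
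mutually inverse on $L^2(\R^2)\times L^2(\R^2)$. They are entire in $(q,r)$.
In particular their norms are bounded in terms of $\|q\|$ and $\|r\|$ alone.
\end{theorem}

The proof uses an elementary inequality.

\begin{lemma}
Let $w:\R\to\mathbb C^n$ satisfy $\|\langle z,w\rangle\|\le\kappa|z|$ for all
constant vectors $z$. Let $p:\R\to\mathbb C^n$ be absolutely continuous with
$p'\in L^1$. Then
\[
\|\langle p,w\rangle\|\le\kappa\Big(|p(-\infty)|+\int|p'|\Big).
\]
If $p(-\infty)=0$, then also
$\|\langle p,w\rangle\|^2\le2\kappa^2\int|p||p'|$.
\end{lemma}

\begin{proof}
The first bound is Minkowski's inequality applied to
$p(x)=p(-\infty)+\int_{-\infty}^xp'$. For the second, note that
\[
|\langle p(x),w(x)\rangle|^2\le
2\int|\langle p(s),w(x)\rangle|\,|\langle p'(s),w(x)\rangle|\,ds .
\]
Integrate in $x$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem 1]
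\emph{Boundedness.} Take the $\chi_j$ orthonormal, so that $\psi_j=X\chi_j$
and $\sum\|\psi_j\|^2=\|X\|_2^2$. Put $\mathbf u=(u_{\psi_j})$,
$\mathbf v=(v_{\psi_j})$ and $w=(\tilde v_{\chi_j})$. Let $\kappa$ bound the
maps $\psi\mapsto v_\psi(\cdot,y)$ and $\chi\mapsto\tilde v_\chi(\cdot,y)$
for all $y$. Since $\mathbf u_x=q\mathbf v$, Lemma~1 gives
\[
\|\cB_1X(\cdot,y)\|\le
\kappa\big(|\mathbf u_-(y)|+\kappa\rho_q(y)\|X\|_2\big).
\]
Hence $\|\cB_1X\|\le\kappa(1+\kappa\|q\|)\|X\|_2$, and likewise for $\cB_2$.
These operators are bounded on bounded sets of potentials and holomorphic on
each $X$ of finite rank, so they are entire. By \eqref{Y}, $Y$ is entire with
Hilbert--Schmidt values. Integration of $\dot T=TY$ along a ray gives the same
for $T-1$, $S_1$ and $S_2$. Therefore $\cF$ and $\cE$ are bounded and entire.

\emph{Orthogonality.} We use an infinitesimal binary Darboux transformation
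(cf.\ \cite{MS}). Let $(u_0,v_0)$ have data $(\phi,0)$ and let
$(\tilde u_0,\tilde v_0)$ have data $(0,\gamma)$. Then
\[
(h,k):=\cE(\phi\otimes\gamma,0)=(u_0\ol{\tilde v_0},\,-v_0\ol{\tilde u_0}).
\]
For any solution $(u,v)$ of \eqref{dirac} put
\[
\omega=\int_{-\infty}^xv\ol{\tilde v_0}\,dx'
=\int_{-\infty}^xv_-\bar\gamma\,dx'-\int_{-\infty}^yu\ol{\tilde u_0}\,dy' .
\]
The two expressions agree by \eqref{cons}. Differentiation shows that
$(\dot u,\dot v)=(\omega u_0,\omega v_0)$ solves \eqref{lin}, and its data
vanish. If $u_+=0$, then $\dot u_+=\langle v_-,\gamma\rangle a\phi$, so
\eqref{test} gives $\dot S_1=\phi\otimes\gamma$. If $v_+=0$, then
$\dot v_+=0$, which in the same way gives $\dot S_2=0$. Exchanging $(x,u,q)$
with $(y,v,r)$ treats the coefficients $(0,A_2)$. By density, $\cF\cE=1$.

\emph{Completeness.} The operator $1-\cE\cF$ is now a projection, so its norm
is $0$ or at least $1$. It is norm continuous in $(q,r)$ and vanishes at
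$q=r=0$. Hence it vanishes everywhere.
\end{proof}

\section{The basic functions for symmetric potentials}

From now on $r=\ep\bar q$ and $k=\ep\bar h$, where $\ep=\pm1$. If $(u,v)$
solves \eqref{dirac}, then $(u,-\ep v)$ solves the adjoint system. Thus
$TJT^*=J$ with $J=\operatorname{diag}(1,-\ep)$. Writing $S=S_1$, we obtain
\begin{equation}\label{sym}
S_2=\ep S^*,\qquad a^*a=(1-\ep SS^*)^{-1},\qquad d^*d=(1-\ep S^*S)^{-1}.
\end{equation}
So the real-analytic map $\Sigma:q\mapsto S$ takes values in $\Omega_\ep$,
where $\Omega_{-1}$ is the whole Hilbert--Schmidt class and $\Omega_1$ is its
subset $\|S\|<1$. By Theorem~1 the derivative $\cF_q$ of $\Sigma$ is a
real-linear isomorphism, with inverse
\begin{equation}\label{E}
\cE_qA=\cB_q\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad
\cB_q\sum\psi_j\otimes\chi_j=\sum u_{\psi_j}\ol{v_{\chi_j}} .
\end{equation}
We abbreviate the data $(\phi,0)$ and $(0,\gamma)$ to $\phi$ and $\gamma$.
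Then
\begin{equation}\label{E1}
\cE_q(\phi\otimes\gamma)=u_\phi\ol{v_\gamma}+u_\gamma\ol{v_\phi}.
\end{equation}

The map $\Sigma$ commutes with translations. It also commutes with
multiplication by $e^{i\theta_1(y)+i\theta_2(x)}$ for real $\theta_j$, as one
sees by passing to $(e^{i\theta_1}u,e^{-i\theta_2}v)$. For bounded $\theta_j$
this gives
\begin{equation}\label{gauge}
\cF_q\big(i(\theta_1+\theta_2)q\big)=i(\theta_1+\theta_2)S .
\end{equation}

Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the singular values of $S$. Put
\[
\mu_j=(1-\ep\lambda_j^2)^{-\ep/2}\ge1,\qquad
N=\sum_j(1-\mu_j^{-2}),\qquad M=\|q\|^2 .
\]
We call $M$ the mass and $N$ the effective rank. Clearly
$N\le\operatorname{rank}S$.

The next lemma belongs essentially to the known scattering theory
\cite{N1,N2,FS}. We derive it in the form needed below.

\begin{lemma}
The map $\Sigma:L^2\to\Omega_\ep$ is a diffeomorphism, and
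$M=\sum\log\mu_j^2$. Suppose that $S\in\Omega_\ep$ has kernel
$\Phi(y)\Gamma(x)^*$, where $\Phi,\Gamma$ are finite rows of $L^2$ functions.
Then
\begin{equation}\label{rank}
\begin{gathered}
\Sigma^{-1}S=\Phi R\Gamma^*,\qquad R=(1-\ep KP)^{-1},\\
P(y)=\int_{-\infty}^y\Phi^*\Phi,\qquad K(x)=\int_{-\infty}^x\Gamma^*\Gamma .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The nonzero eigenvalues of $KP$ are the squared singular values of $S$
truncated to a quadrant. Hence $R$ is bounded and $q:=\Phi R\Gamma^*\in L^2$.
We have
\[
R_x=\ep R\Gamma^*\Gamma PR,\qquad (PR)_y=R^*\Phi^*\Phi R,\qquad
(RK)_x=R\Gamma^*\Gamma R^* .
\]
With $m=-\int_x^\infty\Gamma^*\gamma$, the pair $u=\Phi Rm$,
$v=\gamma+\ep\Gamma PRm$ therefore solves \eqref{dirac}. It has $u_+=0$,
$v_-=\gamma$ and $u_-=-S\gamma$, so $\Sigma q=S$. The function
$L=-\ep\log\det(1-\ep KP)$ satisfies
\begin{equation}\label{L}
L_y=\Phi RK\Phi^*=\int_{-\infty}^x|q|^2dx',\qquad
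L_x=\Gamma PR\Gamma^*=\int_{-\infty}^y|q|^2dy' .
\end{equation}
This gives the mass formula for these $q$. For small $S$ they are small, so
they are values of the local inverse of $\Sigma$ at $0$, and they are dense
near $0$. By continuity and analyticity the mass formula holds on all of
$L^2$.

Given $S\in\Omega_\ep$, solve $dq/ds=\cE_qS$ with $q(0)=0$. Then
$\Sigma q(s)=sS$, and the mass formula keeps $q(s)$ bounded. So the solution
reaches $s=1$, and $S\mapsto q(1)$ is a continuous right inverse of $\Sigma$.
Its range is closed. It is also open, because $\Sigma$ is locally injective.
Hence the range is $L^2$.
\end{proof}

\begin{lemma}
Let $\ep=-1$. There is an absolute constant $C$ such that, with
$\beta=C(1+N)^2$,
\[
\|\cB_qX\|\le\beta\|X\|_2,\qquad
\|\dot T\|_2=\|Y\|_2\le2\beta\|h\|,\qquad
\|\cE_q\|\le\sqrt2\,\beta .
\]
Moreover $\|\cE_q(zS)\|\le1+2M$ for every complex $z$ with $|z|=1$.
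\end{lemma}

\begin{proof}
Here $T$ is unitary, $\cB_1=\cB_q$ and $\cB_2X=\ol{\cB_qX^*}$. So the second
and third bounds follow from the first by \eqref{Y} and \eqref{E}. By
continuity we may assume that the kernel of $S$ is a polynomial times
$e^{-x^2-y^2}$.

\emph{Step 1: pointwise bounds.} In \eqref{rank} take rows of linearly
independent polynomials times Gaussians. Then $P$ and $K$ are positive
definite. Put
\[
Z=K^{1/2}PK^{1/2},\qquad\alpha=\Phi K^{1/2},\qquad\sigma=\Gamma K^{-1/2},
\]
so that $q=\alpha(1+Z)^{-1}\sigma^*$. Let $\varphi$ be analytic and increasing
on $(0,\infty)$, and let $\Theta=\tr\varphi(Z)=\tr\varphi(KP)$. Then
$\Theta_y=\alpha\varphi'(Z)\alpha^*$ and
$\Theta_x=\sigma Z\varphi'(Z)\sigma^*$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|\alpha\,m(Z)\,\sigma^*|\le\sqrt{\Theta_x\Theta_y}
\quad\text{if }|m(\tau)|\le\sqrt\tau\,\varphi'(\tau)\text{ for all }\tau>0 .
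\end{equation}

Differentiating $\Sigma^{-1}(sS)=s\alpha(1+s^2Z)^{-1}\sigma^*$ at $s=1$ gives
\[
\cE_qS=q-2\alpha Z(1+Z)^{-2}\sigma^*.
\]
By \eqref{cs} with $\varphi=\log(1+\tau)$, the last term is at most
$\sqrt{L_xL_y}$ in modulus. By \eqref{L} its norm is at most $M$. Also
$\cE_q(iS)=iq$ by \eqref{gauge}. So $\|\cE_q(zS)\|\le2\sqrt M+M\le1+2M$.

The choice $\varphi=2\arctan\sqrt\tau$ in \eqref{cs} gives
\begin{equation}\label{theta}
|q|\le\sqrt{\Theta_x\Theta_y},\qquad \Theta_x,\Theta_y\ge0,\qquad
0\le\Theta\le\vartheta:=2\sum\arctan\lambda_j .
\end{equation}

\emph{Step 2: a bound relative to such a potential.} Let $q_0$ satisfy
\eqref{theta}, with its own $\Theta$ and $\vartheta$. We claim that for every
$q\in L^2$
\begin{equation}\label{rel}
\|\cB_qX\|\le(1+\vartheta)\|X\|_2+\big(2\|X\|\|X\|_2\big)^{1/2}\|q-q_0\| .
\end{equation}
Take $\mathbf u,\mathbf v,w$ as in the proof of Theorem~1, for the potential
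$q$. By \eqref{cons} we may take $\kappa=1$, and
\[
\Theta_x|\mathbf u|^2+\Theta_y|\mathbf v|^2
=\partial_x(\Theta|\mathbf u|^2)+\partial_y(\Theta|\mathbf v|^2).
\]
Hence $\iint\Theta_y|\mathbf v|^2\le\vartheta\|X\|_2^2$. Split
$\mathbf u=p_1+p_2$, where
\[
p_1=\mathbf u_-+\int_{-\infty}^xq_0\mathbf v,\qquad
p_2=\int_{-\infty}^x(q-q_0)\mathbf v .
\]
We have
$\int|\partial_xp_1|\,dx\le(\vartheta\int\Theta_y|\mathbf v|^2dx)^{1/2}$.
The first part of Lemma~1 then bounds $\langle p_1,w\rangle$ in $L^2(\R^2)$ by
$(1+\vartheta)\|X\|_2$.

For a unit vector $(z_j)$, the sum $\sum z_jv_{\psi_j}$ comes from the data
$X\sum z_j\chi_j$, of norm at most $\|X\|$. Therefore
\[
|p_2|\le\rho_{q-q_0}(y)\|X\|,\qquad
\int|\partial_xp_2|\,dx\le\rho_{q-q_0}(y)\|X\|_2 .
\]
The second part of Lemma~1, integrated in $y$, completes the proof of
\eqref{rel}.

\emph{Step 3: the small singular values.} Put $\delta=(1+N)^{-1/2}$. Split the
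singular value decomposition as $S=S'+S''$, where $S'$ contains the terms with
$\lambda_j>\delta$. For these terms
$\arctan\lambda_j\le\pi\delta^{-1}\lambda_j^2/(1+\lambda_j^2)$. So Step~1
shows that $q_0=\Sigma^{-1}S'$ satisfies \eqref{theta} with
$\vartheta\le2\pi(1+N)^{3/2}$. Also $\|S''\|\le\delta$ and
$\|S''\|_2^2\le2N$.

Let $q_s=\Sigma^{-1}(S'+sS'')$. By \eqref{E}, $dq_s/ds=\cB_{q_s}X$ with
$\|X\|\le\delta$ and $\|X\|_2\le2\sqrt N$. Now \eqref{rel} gives
\[
\|dq_s/ds\|\le2(1+\vartheta)\sqrt N+2\|q_s-q_0\| .
\]
By Gronwall's inequality, $\|q-q_0\|\le C(1+N)^2$. Inserting this in
\eqref{rel}, now with arbitrary $X$, proves the first bound.
\end{proof}

\section{The Fourier method in $L^2$}

We consider DS~I in the form
\begin{equation}\label{ds}
\begin{gathered}
iq_t+\Delta q+(g_1+g_2)q=0,\\
g_1=g_1^0(y,t)-2\ep\int_{-\infty}^x\partial_y|q|^2,\qquad
g_2=g_2^0(x,t)-2\ep\int_{-\infty}^y\partial_x|q|^2 .
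\end{gathered}
\end{equation}
The boundary values $g_j^0$ are real, smooth and bounded with all their
derivatives. This includes the setting of dromions \cite{FS}. The problem of
\cite{K1} corresponds to $g_j^0=0$ and $Q=-2q$, after the reflection
$(x,y)\mapsto(-x,-y)$. Thus $M=\|Q\|^2/4$. The linearized equation with a
force $f$ is
\begin{equation}\label{lds}
\begin{gathered}
iU_t+\Delta U+(g_1+g_2)U+(V_1+V_2)q=if,\\
V_1=-4\ep\int_{-\infty}^x\partial_y\operatorname{Re}(\bar qU),\qquad
V_2=-4\ep\int_{-\infty}^y\partial_x\operatorname{Re}(\bar qU).
\end{gathered}
\end{equation}
A solution is called \emph{classical} if it is a smooth function of $t$ with
values in the Schwartz class.

Let $W(t,s)$ be the unitary propagator of $iA_t+(\Delta+g_1^0+g_2^0)A=0$. It
takes Schwartz data to classical solutions. The variables separate, so on
operators it acts as $A\mapsto W_1AW_2$ with unitary $W_1,W_2$. Define
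\[
\Psi_{t,s}=\Sigma^{-1}W(t,s)\Sigma .
\]
A \emph{background} is a curve $q(t)=\Psi_{t,0}(q(0))$ with $q(0)\in L^2$.
The numbers $\mu_j$, $N$ and $M$ are constant along it. It is known that this
is the inverse scattering solution of \eqref{ds} \cite{FS,FSu,N2}; the proof
below includes a verification. Put
\begin{equation}\label{prop}
\cU(t,s)=D\Psi_{t,s}(q(s))=\cE_{q(t)}W(t,s)\cF_{q(s)} .
\end{equation}

\begin{theorem}
Let $U(s)\in L^2(\R^2)$ and $f\in L^1(\R;L^2)$. If $q(0)$ is a Schwartz
function, then the background is the classical solution of \eqref{ds}, and
\eqref{lds} has exactly one distributional solution in $C(\R;L^2)$. It is
\begin{equation}\label{duh}
U(t)=\cU(t,s)U(s)+\int_s^t\cU(t,\tau)f(\tau)\,d\tau .
\end{equation}
Equivalently, the Fourier coefficient $\hat U=\cF_{q(t)}U$ solves
\[
i\hat U_t+(\Delta+g_1^0+g_2^0)\hat U=i\cF_{q(t)}f .
\]
For arbitrary $q(0)\in L^2$, formula \eqref{duh} gives the limit of these
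solutions along any Schwartz approximation of $q(0)$. The convergence is in
$L^2$, uniformly in $t\in\R$.
\end{theorem}

For nonsmooth backgrounds we understand \eqref{lds} in this limiting sense.

\begin{proof}
A function is Schwartz exactly when its translates and modulations form a
smooth family in $L^2$. The same holds with parameters. So a smooth map that
commutes with translations and modulations preserves smooth families of
Schwartz functions. This applies to $\Sigma^{\pm1}$ and to the maps
$(q,A)\mapsto\cF_q^*A$ and $(q,A)\mapsto\cE_q^*A$, where adjoints refer to
$\operatorname{Re}\langle\cdot,\cdot\rangle$. Translation also shows that, for
Schwartz $q$ and Schwartz data, all derivatives of $(u,v)$ lie in the space
of Section~2.

Let $q$ and $\gamma$ be Schwartz, and first let $g_j^0=0$. Take the solution
with $u_+=0$, $v_-=\gamma$ and $u_-=-S\gamma$. Substitution shows that
\eqref{lin} holds for each of the triples
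\begin{align*}
h&=i(q_{xx}+g_2q),&\dot u&=-i(qv_x-q_xv),&\dot v&=-i(v_{xx}+g_2v);\\
h&=i(q_{yy}+g_1q),&\dot u&=i(u_{yy}+g_1u),&\dot v&=i(ru_y-r_yu).
\end{align*}
In both cases $\dot u_+=0$. By \eqref{test} we get $\dot S\gamma=iS\gamma''$
in the first case and $\dot S\gamma=i(S\gamma)''$ in the second. Adding
\eqref{gauge}, we find for general boundary values
\begin{equation}\label{conj}
\cF_q\big(i\Delta q+i(g_1+g_2)q\big)=i(\Delta+g_1^0+g_2^0)S .
\end{equation}
So the classical solutions of \eqref{ds} are exactly the backgrounds with
Schwartz data. Differentiation in the data shows that $\cU(t,s)$ takes
Schwartz functions to classical solutions of \eqref{lds} with $f=0$.

Write \eqref{lds} as $U_t=\mathcal L(t)U+f$. The adjoint $\mathcal L(t)^*$
preserves the Schwartz class. This defines $\mathcal LU$ for $U\in L^2$, and
\eqref{duh} is a solution by density and Duhamel's principle.

For uniqueness, fix $t$ and a Schwartz function $\zeta_0$, and put
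$\zeta(\tau)=\cU(t,\tau)^*\zeta_0$. This is a smooth Schwartz family. Its
pairing with every classical homogeneous solution is constant, so
$\zeta_\tau=-\mathcal L^*\zeta$. Its pairing with any homogeneous solution
$U\in C(\R;L^2)$ is then constant too. Hence $U(t)=\cU(t,s)U(s)$.

Finally let $q_n(0)\to q(0)$ in $L^2$. The norms
$\|\Sigma q_n(t)-\Sigma q(t)\|_2$ do not depend on $t$ and tend to zero. By
Lemma~2 the mass is uniformly bounded on the segments joining these
scattering data. Theorem~1 gives $q_n(t)\to q(t)$ uniformly in $t$, and then
uniform norm convergence of the operators \eqref{prop}.
\end{proof}

\section{The growth of solutions of the linearized equation}

\begin{theorem}
{\rm(a)} For every background, all boundary values and all $t,s\in\R$,
\[
\|\cU(t,s)\|\le
\begin{cases}
C(1+N)^4\,\mu_1,&\ep=1,\\
C(1+N)^{9/2}\,\mu_1\mu_2,&\ep=-1.
\end{cases}
\]
In both cases $\|\cU(t,s)\|\le Ce^{M/2}$.

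{\rm(b)} Let $g_1^0=g_2^0=0$ and $t\ne s$. Then $\|\cU(t,s)\|\ge\mu_1$ for
every background. If $\ep=-1$, the supremum of $\|\cU(t,s)\|$ over the
backgrounds with any prescribed singular values is at least $\mu_1\mu_2$.

{\rm(c)} For zero boundary values, either sign $\ep$, every $M\ge0$ and every
$t\ne s$,
\[
e^{M/2}\le\sup_{\|q(s)\|^2=M}\|\cU(t,s)\|\le Ce^{M/2}.
\]
\end{theorem}

In the variables of \cite{K1} the sharp factor is $\exp(\|Q\|^2/8)$. For
$\ep=1$ and bounded rank, (a) and (b) determine the order of the norm on each
individual background. For $\ep=-1$ the factor $\mu_2$ cannot be removed. We
do not claim that the powers of $1+N$ are optimal.

\begin{proof}[Proof of (a)]
Let $h=U(s)$ have norm $1$, and let $f=0$. Put $A=\cF_{q(s)}h$. The pair
$(S,A)$ evolves into $(W_1SW_2,W_1AW_2)$. We may assume $S\ne0$. Let
$\beta=C(1+N)^2$ as in Lemma~3.

\emph{The case $\ep=1$.} The reflection $x\mapsto-x$ turns \eqref{dirac} into
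the system with $\ep=-1$ and potential $q^\flat(x,y)=-q(-x,y)$. We identify
$H_2$ with its reflection. The reflected solution has data
\[
(u_+,v_-)=E(u_-,v_-),\qquad E=\begin{pmatrix}a&aS\\0&1\end{pmatrix}.
\]
The first row of its operator $T^\flat$ is $(a^{-1},-S)$. For $\ep=-1$,
\eqref{sym} shows that the effective rank equals $\|b\|_2^2$. So $q^\flat$ has
effective rank $\|S\|_2^2=N$, and Lemma~3 applies to it with the same $\beta$.
If $D$ denotes the variation of $a^{-1}$, we get
$\|A\|_2,\|D\|_2\le2\beta$.

By \eqref{E}, $\cE_qA$ is the reflection of $\cB_{q^\flat}X$, where
\[
X=E\begin{pmatrix}0&A\\A^*&0\end{pmatrix}E^*
=\begin{pmatrix}a(AS^*+SA^*)a^*&aA\\A^*a^*&0\end{pmatrix}.
\]
Since $a^*a=(1-SS^*)^{-1}$, the norm $\|X\|_2$ is conserved in time. At time
$s$, varying $1-SS^*=a^{-1}(a^{-1})^*$ shows that the upper left block is
$-aD-D^*a^*$. As $\|a\|=\mu_1$, it follows that $\|X\|_2\le5\beta\mu_1$.
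Lemma~3 at time $t$ gives $\|U(t)\|\le5\beta^2\mu_1$.

\emph{The case $\ep=-1$.} Write $S=\sum\lambda_j\phi_j\otimes\gamma_j$ and
$\Pi=\phi_1\otimes\gamma_1$. Let $\Pi(\tau)=W(\tau,s)\Pi$, and put
\[
\nu=\sup_\tau\max_{|z|=1}\|\cE_{q(\tau)}(z\Pi(\tau))\|\le\sqrt2\,\beta .
\]
Since $\|S-\lambda_1\Pi\|_2\le\mu_2\sqrt N$, Lemma~3 gives the two bounds
\[
\lambda_1\nu\le\sqrt2\,\beta\mu_1,\qquad
\lambda_1\nu\le1+2M+\sqrt{2N}\,\beta\mu_2 .
\]
Together they imply
\begin{equation}\label{nu}
(\lambda_1\nu)^2\le2(1+2M)^2+4\beta^2\sqrt N\,\mu_1\mu_2 .
\end{equation}

By \eqref{direct},
\[
\langle A\gamma,\phi\rangle=\langle Y(-S\gamma,\gamma),(\phi,S^*\phi)\rangle .
\]
Complete the singular vectors to orthonormal bases by vectors from the
kernels of $S$ and $S^*$. The vectors $(-S\gamma_j,\gamma_j)$ are orthogonal,
with norms $\mu_j$ (norm $1$ for the added vectors). The same holds for the
vectors $(\phi_i,S^*\phi_i)$. We have $\mu_i\mu_j\le\mu_1\mu_2$ unless
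$i=j=1$. Hence
\[
A=\zeta\Pi+A',\qquad\zeta=\langle A\gamma_1,\phi_1\rangle,\qquad
\|A'\|_2\le2\beta\mu_1\mu_2 .
\]

Expanding $\zeta$ in the four blocks of $Y$ gives
\[
|\zeta|\le6\beta\mu_1+\lambda_1^2\,|\langle Y(\phi_1,0),(0,\gamma_1)\rangle| .
\]
By \eqref{E1},
$\cE_q(z\Pi)=zu_{\phi_1}\ol{v_{\gamma_1}}+\bar zu_{\gamma_1}\ol{v_{\phi_1}}$.
Averaging against $\bar z$ and $z$ shows that each of these two products has
norm at most $\nu$. By \eqref{Y} the last scalar product is therefore at most
$2\nu$ in modulus. Consequently
\[
\|U(t)\|\le\sqrt2\,\beta\|A'\|_2+|\zeta|\nu
\le C\beta^2\mu_1\mu_2+2(\lambda_1\nu)^2 .
\]
For $\tau\ge1$ we have $\log\tau\le(1-\tau^{-1})(1+\log\tau)$. So
$M\le N(1+2\log\mu_1)$, and $(1+2M)^2\le C(1+N)^2\mu_1$. Now \eqref{nu} gives
the stated bound.

\emph{The bound in terms of the mass.} Put $M'=\sum_{j\ge3}\log\mu_j^2$. Then
$N\le2+M'$ and $\mu_1\mu_2=e^{(M-M')/2}$. For both signs,
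\[
\|\cU(t,s)\|\le C(3+M')^{9/2}e^{-M'/2}\,e^{M/2}\le Ce^{M/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b) and (c)]
Put $t_0=(s+t)/2$. A free wave with data $e^{iny}\phi(y)$ at time $t_0$ has,
at time $\tau$, the modulus of the wave with $n=0$ translated by
$2n(\tau-t_0)$.

\emph{The factor $\mu_1$.} We send a fast wave packet across the background,
as in Mizohata's necessary condition for $L^2$ well-posedness \cite{Miz}.
Fix $q$. By \eqref{volt} and Minkowski's inequality,
\[
\|(u_\phi-\phi)^\sharp\|+\|v_\phi^\sharp\|\le C_M\int\rho_q|\phi| ,
\]
where $C_M$ depends only on $M$. The right side tends to zero when $|\phi|$ is
a fixed unit vector translated to $\pm\infty$. By \eqref{E1} we then have
$\cE_q(\phi\otimes\gamma_1)=\phi\,\ol{v_{\gamma_1}}+o(1)$ in $L^2$. The norm
of this function tends to $\|\gamma_1\|=1$ for translations to $-\infty$. For
translations to $+\infty$ it tends to $\|d\gamma_1\|=\mu_1^{\ep}$, by
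\eqref{sym}.

Take $\hat U(t_0)=(e^{iny}\phi)\otimes\gamma_1$. The evolved second factor is
a leading right singular vector of $S(\tau)$ at every time. As
$|n|\to\infty$, the first factor tends to opposite infinities at the times $s$
and $t$. So $\|U(t)\|/\|U(s)\|$ tends to $\mu_1$ for one sign of $n$ and to
$\mu_1^{-1}$ for the other. Thus $\|\cU(t,s)\|\ge\mu_1$.

If $S$ has rank one, then $\mu_1=e^{M/2}$. Together with (a) this proves (c).

\emph{The factor $\mu_1\mu_2$.} Let $\ep=-1$. We let two localized parts of
the background pass each other. Choose orthonormal functions $\varphi_j$ with
Fourier transforms supported in $[-1,1]$. For $|n|>2$ the functions
\[
\phi_1=e^{-iny}\varphi_1(y),\qquad\phi_2=e^{iny}\varphi_2(y),\qquad
\phi_j=\varphi_j(y-n^2)\quad(j\ge3)
\]
are orthonormal. At time $t_0$ prescribe the kernels
\begin{gather*}
S=\lambda_1\phi_1(y)\phi_2(x)+\lambda_2\phi_2(y)\phi_1(x)
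+\sum_{j\ge3}\lambda_j\phi_j(y)\phi_j(x),\\
\hat U=\phi_1(y)\phi_1(x).
\end{gather*}
Then $S$ has the given singular values, and
$\hat U=\phi_1\otimes\gamma_2$ with $\gamma_2=\bar\phi_1$.

Let $n(t-s)\to+\infty$, and put $I_-=(-\infty,0)$, $I_+=(0,n^2/2)$ and
$I_0=(n^2/2,\infty)$. Up to errors $o(1)$ in $L^2$, the wave $\phi_1$ is
supported in $I_+$ at time $s$ and in $I_-$ at time $t$. For $\phi_2$ the
intervals are exchanged. The sum over $j\ge3$ is supported in $I_0\times I_0$
at both times, and it can be approximated there by an operator of finite rank.
The map $S\mapsto\cE_{\Sigma^{-1}S}$ is Lipschitz on bounded sets. So at each
of the two times we may compute, up to $o(1)$, with exact supports, unit
vectors $\phi_1,\phi_2$ and finite rank. The matrices in \eqref{rank} are then
block diagonal. Hence $q=q^{(1)}+q^{(2)}+q^{(3)}$, where each term is the
potential of one of the three parts of $S$ and is supported in the same
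rectangle.

At time $s$, $q^{(1)}$ is supported in $\{x\in I_-,\,y\in I_+\}$ and $q^{(2)}$
in $\{x\in I_+,\,y\in I_-\}$. The solution with data $\phi_1$ meets only
$q^{(1)}$: its $u$ is supported in $y\in I_+$ and its $v$ in $x\in I_-$. The
solution with data $\gamma_2$ meets only $q^{(2)}$: its $v$ is supported in
$x\in I_+$ and its $u$ in $\{x>0,\,y\in I_-\}$. So the second product in
\eqref{E1} vanishes, and the first equals
$(a^{(1)}\phi_1)(y)\,\ol{(d^{(2)}\gamma_2)(x)}$. Here $a^{(1)}$ and $d^{(2)}$
belong to $q^{(1)}$ and $q^{(2)}$. By \eqref{sym},
\[
\|U(s)\|=(\mu_1\mu_2)^{-1}+o(1).
\]

At time $t$ the potential vanishes on the quadrant $I_-\times I_-$. There
\eqref{E1} equals $\phi_1(y)\ol{\gamma_2(x)}$, which has norm $1$. So
$\|U(t)\|\ge1-o(1)$, and (b) follows.
\end{proof}

Theorem~3 gives a stability estimate for DS~I, and for its perturbations,
with a constant that does not depend on time.

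\begin{corollary}
The map $\Psi_{t,s}$ is Lipschitz on the ball $\|q\|^2\le M$ with constant at
most $Ce^{M/2}$. For zero boundary values, $t\ne s$ and $M>0$, its best
Lipschitz constant there is at least $e^{M/2}$.

Let $q$ be a background, and let $\tilde q$ be a classical solution of
\eqref{ds} with the same boundary values and with right side $if$. If both
have mass at most $M$ on $[s,t]$, then
\[
\|\tilde q(t)-q(t)\|\le
Ce^{M/2}\Big(\|\tilde q(s)-q(s)\|+\int_s^t\|f(\tau)\|\,d\tau\Big).
\]
\end{corollary}

\begin{proof}
The ball is convex, so the best Lipschitz constant is the supremum of the
norms of \eqref{prop} over it. By \eqref{conj}, the derivative of
$\tau\mapsto\Psi_{t,\tau}(\tilde q(\tau))$ equals
$D\Psi_{t,\tau}(\tilde q(\tau))f(\tau)$. Integrate from $s$ to $t$ and apply
Theorem~3.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DS} A.~Davey, K.~Stewartson, On three-dimensional packets of surface
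waves, Proc. Roy. Soc. London A 338 (1974), 101--110.
\bibitem{FA} A.~S.~Fokas, M.~J.~Ablowitz, On the inverse scattering transform
of multidimensional nonlinear equations related to first-order systems in the
plane, J. Math. Phys. 25 (1984), 2494--2505.
\bibitem{FS} A.~S.~Fokas, P.~M.~Santini, Dromions and a boundary value problem
for the Davey--Stewartson 1 equation, Physica D 44 (1990), 99--130.
\bibitem{Kaup} D.~J.~Kaup, Closure of the squared Zakharov--Shabat
eigenstates, J. Math. Anal. Appl. 54 (1976), 849--864.
\bibitem{K1} O.~M.~Kiselev, The Fourier method for the linearized
Davey--Stewartson I equation, arXiv:solv-int/9701014.
\bibitem{K2} O.~M.~Kiselev, Dromion perturbation for the Davey--Stewartson-1
equations, arXiv:math/0010331.
\bibitem{FSu} A.~S.~Fokas, L.-Y.~Sung, On the solvability of the $N$-wave,
Davey--Stewartson and Kadomtsev--Petviashvili equations, Inverse Problems 8
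(1992), 673--708.
\bibitem{N1} L.~P.~Nizhnik, Inverse Scattering Problems for Hyperbolic
Equations, Naukova Dumka, Kiev, 1991 (in Russian).
\bibitem{N2} L.~P.~Nizhnik, The Cauchy problem for the (2+1) integrable
nonlinear Schr\"odinger equation, arXiv:2305.06182.
\bibitem{Ch} H.~Chihara, The initial value problem for the elliptic-hyperbolic
Davey--Stewartson equation, J. Math. Kyoto Univ. 39 (1999), 41--66.
\bibitem{NRT} A.~Nachman, I.~Regev, D.~Tataru, A nonlinear Plancherel theorem
with applications to global well-posedness for the defocusing
Davey--Stewartson equation and to the inverse boundary value problem of
Calder\'on, Invent. Math. 220 (2020), 395--451.
\bibitem{MS} V.~B.~Matveev, M.~A.~Salle, Darboux Transformations and Solitons,
Springer, Berlin, 1991.
\bibitem{Miz} S.~Mizohata, On the Cauchy Problem, Academic Press, 1985.
\end{thebibliography}
\end{document}
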